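\documentclass[10pt, reqno]{amsart}

\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[unicode=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of a uniform bilinear estimate]{A short proof of the uniform estimate for the \\ Euler-Riesz bilinear fractional integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bilinear fractional integrals, maximal function, Euler-Riesz equations}
\subjclass[2020]{42B20, 42B25, 42B37}

\begin{abstract}
We give a short proof, in the full range of exponents, of the uniform $L^p\times L^q\to L^r$ estimate of Alves, Grafakos and Tzavaras for a one-parameter family of bilinear fractional integrals. For $r<1$, integrating the operator against a negative power of the maximal function reduces the estimate to the linear Hardy-Littlewood-Sobolev inequality. For $r>1$, Young's inequality for a product of two numbers does the same. No dyadic decomposition, bilinear endpoint estimate or multilinear interpolation is needed.
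\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\mathbb N$, $0<\alpha<d$ and $K_\alpha(x)=\frac{1}{d-\alpha}|x|^{\alpha-d}$. A compressible fluid with density $\rho$, velocity $u$ and adiabatic exponent $\gamma>1$, whose particles repel each other through the potential $K_\alpha$, obeys the Euler-Riesz system
\begin{equation}\label{ER}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma+\rho\nabla K_\alpha\ast\rho=0.
\end{cases}
\end{equation}
Alves, Grafakos and Tzavaras \cite{AGT} wrote the nonlocal term of \eqref{ER} as the divergence of the tensor
\[
S_\alpha(\rho)(x)=\tfrac12\int_0^1\int_{\R^d}\rho(x+(\theta-1)y)\,\rho(x+\theta y)\,|y|^{\alpha-d-2}\,y\otimes y\,\rd y\,\rd\theta .
\]
This led them to the bilinear operators
\begin{equation}\label{operator}
I_\alpha^\theta(f,g)(x)=\int_{\R^d}f(x+(\theta-1)y)\,g(x+\theta y)\,|y|^{\alpha-d}\,\rd y,\qquad 0\le\theta\le1 .
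\end{equation}
Their main theorem bounds $I_\alpha^\theta$ from $L^p\times L^q$ to $L^r$ with a constant that does not depend on $\theta$. Since $|S_\alpha(\rho)|\le\frac12\int_0^1I_\alpha^\theta(\rho,\rho)\,\rd\theta$, the bound passes to the tensor when $r\ge1$.

The purpose of this note is to prove that theorem by a direct argument. The delicate range is $r<1$, where duality is not available, and we treat it with one geometric remark. In \eqref{operator}, the point $x$ lies on the segment joining the arguments of $f$ and $g$. Thus, whatever the value of $\theta$, a ball that contains both arguments also contains $x$, and the maximal function of $f$ at $x$ is at least the mean of $f$ over that ball.

Section~\ref{section_results} states the theorem and the two classical facts we use, and compares the argument with earlier ones. The proof is in Section~\ref{section_HA}. Appendix~\ref{appendix} recalls how the second classical fact follows from the first.

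\section{Description of results}\label{section_results}

Up to a constant factor, $I_\alpha^{1/2}$ is the operator
\[
B_\alpha(f,g)(x)=\int_{\R^d}f(x-y)\,g(x+y)\,|y|^{\alpha-d}\,\rd y
\]
introduced by Grafakos \cite{G92}. Its Lebesgue space bounds, including those with $r<1$, were obtained by Kenig and Stein \cite{KS} and by Grafakos and Kalton \cite{GK}. Weighted and Morrey space versions can be found in \cite{Moen, ACM, Hoang} and \cite{HY, HS}, respectively. Uniformity in $\theta$ was first addressed in \cite{AGT}, and Alves and Grafakos \cite{AG} later added weak-type estimates on the boundary of the range of exponents. Throughout, $\|\cdot\|_p$ is the (quasi-)norm of $L^p=L^p(\R^d)$, and $p'=p/(p-1)$.

\subsection{Main result}
We reprove the following statement.

\begin{theorem}[{\cite[Theorem 2.1]{AGT}}]\label{main}
Suppose that $0<\alpha<d$ and
\begin{equation}\label{exponents}
1<p,q<\frac d\alpha,\qquad \frac1p+\frac1q=\frac1r+\frac\alpha d .
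\end{equation}
There exists $C=C(\alpha,d,p,q)$ such that, for every $\theta\in[0,1]$, $f\in L^p$ and $g\in L^q$,
\begin{equation}\label{estimate}
\|I_\alpha^\theta(f,g)\|_r\le C\,\|f\|_p\,\|g\|_q .
\end{equation}
\end{theorem}

\subsection{The maximal theorem and the HLS inequality}
Let $M$ be the uncentered Hardy-Littlewood maximal operator,
\[
Mf(x)=\sup_{B\ni x}\frac1{|B|}\int_B|f(z)|\,\rd z,
\]
where $B$ ranges over open balls. We use the maximal theorem \cite[Theorem 2.1.6]{Gbook}:

\begin{proposition}\label{maximal}
If $1<p<\infty$, then $\|Mf\|_p\le C(d,p)\,\|f\|_p$ for all $f\in L^p$.
\end{proposition}

For nonnegative measurable functions $F$ and $g$, put
\[
\Lambda(F,g)=\int_{\R^d}g(v)\int_{\R^d}F(z)\,|z-v|^{\alpha-d}\,\rd z\,\rd v .
\]
We also use the Hardy-Littlewood-Sobolev (HLS) inequality \cite[Theorem 4.3]{LL}:

\begin{proposition}\label{HLS}
If $0<\alpha<d$, $s,q>1$ and $\frac1s+\frac1q=1+\frac\alpha d$, then $\Lambda(F,g)\le H\,\|F\|_s\,\|g\|_q$ for some $H=H(\alpha,d,q)$.
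\end{proposition}

As noted in \cite{AGT}, Proposition~\ref{HLS} settles the case $r=1$ of Theorem~\ref{main}, so the issue is $r\neq1$. We include Hedberg's short proof of Proposition~\ref{HLS} in Appendix~\ref{appendix}. The maximal theorem is therefore the only result beyond basic integration theory that we take for granted.

\subsection{Connections with earlier proofs}
The proof in \cite{AGT} follows the approach of \cite{KS, GK}. A decomposition into unit cubes gives an $L^1\times L^1\to L^{1/2}$ bound for a truncated operator. This bound is rescaled and converted into estimates for characteristic functions, which are summed over dyadic scales to give four restricted weak-type inequalities. The bilinear Marcinkiewicz theorem then yields \eqref{estimate}. The paper \cite{AG} starts from the same truncated estimates.

For $B_\alpha$, there are also arguments based on a dyadic model operator. Moen \cite{Moen} introduced this model to treat $r\le1$; see also \cite{ACM, Hoang}. Hatano and Sawano \cite{HS} cover $1\le r<\min\{p,q\}$ by combining it with an averaging lemma for sums over cubes and a bilinear version of Hedberg's inequality.

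Here the operator is not decomposed at all. Its integral against a suitable function $w$ is compared directly with the form $\Lambda$. Two known ideas enter. For $r<1$ we take $w=(Mf)^{-\varepsilon}$ and remove this weight by H\"older's inequality, a device borrowed from extrapolation theory; see Garc\'ia-Cuerva \cite{GC}. For $r>1$ we adapt the familiar step of separating $f$ from $g$ by H\"older's inequality in $y$; see \cite{HY} and the introduction of \cite{HS}. That step requires $\frac1p+\frac1q<1$, a restriction we avoid by separating $f$ from $w$ instead. The ingredient that appears to be new is Lemma~\ref{weighted}.

\section{Bilinear harmonic analysis}\label{section_HA}

Since $|I_\alpha^\theta(f,g)|\le I_\alpha^\theta(|f|,|g|)$, we work with nonnegative Borel functions. We also assume that neither $f$ nor $g$ vanishes almost everywhere.

\subsection{An auxiliary weighted estimate}
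Integrate \eqref{operator} against a function $w\ge0$. Replace $x$ by the variable $v=x+\theta y$, and then $y$ by the variable $z=v-y$. By Tonelli's theorem,
\begin{equation}\label{identity}
\int_{\R^d}I_\alpha^\theta(f,g)\,w\,\rd x=\int_{\R^d}g(v)\int_{\R^d}f(z)\,w(z_\theta)\,|z-v|^{\alpha-d}\,\rd z\,\rd v,
\qquad z_\theta=v+\theta(z-v).
\end{equation}
We apply this with $w=(Mf)^{-\varepsilon}$. Note that $Mf>0$ everywhere; we set $w=0$ where $Mf=\infty$.

\begin{lemma}\label{weighted}
Let $f$ be locally integrable and $0<\varepsilon<1$. For every $\theta\in[0,1]$,
\[
\int_{\R^d}I_\alpha^\theta(f,g)\,(Mf)^{-\varepsilon}\,\rd x\le\Lambda\big((Mf)^{1-\varepsilon},g\big).
\]
\end{lemma}

\begin{proof}
Let $B=B(v,t)$ be the open ball with center $v$ and radius $t$, and let $m$ be the mean of $f$ over $B$. We have $Mf\ge m$ on $B$, and $z_\theta\in B$ whenever $z\in B$. Hence
\begin{equation}\label{ball}
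\int_Bf(z)\,Mf(z_\theta)^{-\varepsilon}\,\rd z\le|B|\,m^{1-\varepsilon}\le\int_BMf(z)^{1-\varepsilon}\,\rd z
\end{equation}
(if $m=0$, the left-hand side is zero). The kernel is a superposition of such balls:
\begin{equation}\label{layer}
|z-v|^{\alpha-d}=(d-\alpha)\int_0^\infty\chi_{B(v,t)}(z)\,t^{\alpha-d-1}\,\rd t .
\end{equation}
Integrating \eqref{ball} against $(d-\alpha)\,t^{\alpha-d-1}\,\rd t$ therefore gives
\[
\int_{\R^d}f(z)\,Mf(z_\theta)^{-\varepsilon}\,|z-v|^{\alpha-d}\,\rd z\le\int_{\R^d}Mf(z)^{1-\varepsilon}\,|z-v|^{\alpha-d}\,\rd z .
\]
Inserting this in \eqref{identity} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The substitution $y\mapsto-y$ shows that $I_\alpha^\theta(f,g)=I_\alpha^{1-\theta}(g,f)$, and \eqref{exponents} is symmetric in $p$ and $q$. We may thus assume that $\theta\ge\frac12$. By \eqref{exponents}, $0<r<\infty$. Define $s$ by
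\begin{equation}\label{s}
\frac1s=1+\frac\alpha d-\frac1q=\frac1p+1-\frac1r .
\end{equation}
Since $1<q<d/\alpha$, we have $1<s<\infty$, and Proposition~\ref{HLS} applies to the pair $(s,q)$. If $r=1$, then $s=p$, and \eqref{estimate} follows from \eqref{identity} with $w=1$.

\medskip
\noindent\emph{The case $r<1$.}
Let $\varepsilon=p(\frac1r-1)>0$. By \eqref{s}, $(1-\varepsilon)s=p$, so $\varepsilon<1$. By Proposition~\ref{maximal}, $Mf$ is finite almost everywhere. H\"older's inequality with $\frac1r=\frac\varepsilon p+1$, Lemma~\ref{weighted} and Proposition~\ref{HLS} give, in turn,
\begin{align*}
\|I_\alpha^\theta(f,g)\|_r
&\le\|Mf\|_p^\varepsilon\int_{\R^d}I_\alpha^\theta(f,g)\,(Mf)^{-\varepsilon}\,\rd x\\
&\le\|Mf\|_p^\varepsilon\;\Lambda\big((Mf)^{1-\varepsilon},g\big)
\le H\,\|Mf\|_p\,\|g\|_q .
\end{align*}
Now \eqref{estimate} follows from Proposition~\ref{maximal}.

\medskip
\noindent\emph{The case $r>1$.}
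Normalize $\|f\|_p=1$, and let $w\ge0$ satisfy $\|w\|_{r'}=1$. By \eqref{s}, $\frac sp+\frac s{r'}=1$, so Young's inequality gives
\[
f(z)\,w(z_\theta)\le f(z)^{p/s}+w(z_\theta)^{r'/s}.
\]
Insert this in \eqref{identity}. In the second term, use $z_\theta$ as the variable of integration for fixed $v$, noting that $|z-v|^{\alpha-d}\,\rd z=\theta^{-\alpha}|z_\theta-v|^{\alpha-d}\,\rd z_\theta$. Both $f^{p/s}$ and $w^{r'/s}$ have norm one in $L^s$, so Proposition~\ref{HLS} yields
\[
\int_{\R^d}I_\alpha^\theta(f,g)\,w\,\rd x\le\Lambda\big(f^{p/s},g\big)+\theta^{-\alpha}\Lambda\big(w^{r'/s},g\big)\le(1+2^\alpha)\,H\,\|g\|_q .
\]
Taking the supremum over $w$ gives \eqref{estimate}. \qed

\appendix
\section{}\label{appendix}

We recall Hedberg's derivation \cite{Hedberg} of Proposition~\ref{HLS} from Proposition~\ref{maximal}. Let $\|F\|_s=1$, and observe that $\frac1s-\frac\alpha d=\frac1{q'}>0$. The mean of $F$ over $B(v,t)$ is at most $MF(v)$. By H\"older's inequality, it is also at most $Ct^{-d/s}$. Using \eqref{layer} and splitting the integral at $t=MF(v)^{-s/d}$, we obtain for almost every $v$
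\[
\int_{\R^d}F(z)\,|z-v|^{\alpha-d}\,\rd z\le C\int_0^\infty t^{\alpha-1}\min\big\{MF(v),\,t^{-d/s}\big\}\,\rd t\le C\,MF(v)^{s/q'} .
\]
By H\"older's inequality and Proposition~\ref{maximal}, it follows that $\Lambda(F,g)\le C\,\|MF\|_s^{s/q'}\|g\|_q\le H\,\|g\|_q$.

\end{document}
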